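\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{korselt}{Korselt's Criterion}
\newtheorem*{zerofree}{Zero-Free Half-Plane}
\title[Bounds for the weakened Carmichael condition]{NEARLY MATCHING BOUNDS FOR THE RADICALLY WEAKENED CARMICHAEL CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K(x)$ count the composite $n\le x$ for which every prime factor of $\varphi(n)$ divides $n-1$. McNew proved that $K(x)\le x^{1-(1+o(1))\log\log\log x/\log\log x}$. We sharpen this bound, and we show that it is correct up to a power of the triple logarithm:
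\[K(x)\ge x^{1-c(\log\log\log x)^4/\log\log x}.\]
The lower bound holds separately for the Carmichael numbers and for the remaining integers counted by $K(x)$. It rests on a lower bound for the number of primes $p$ with $p-1$ very smooth, and uses the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}
Write $\varphi$ for Euler's function and $\log_j$ for the $j$-fold iterated logarithm. No composite $n$ with $\varphi(n)\mid n-1$ has been found since Lehmer \cite{Lehmer} raised the question in 1932. Any example would be a Carmichael number, that is, a composite $n$ which divides $a^n-a$ for all integers $a$. These have a classical description \cite{Korselt}.

\begin{korselt}
The Carmichael numbers are the squarefree composite $n$ such that $p-1\mid n-1$ for all primes $p\mid n$.
\end{korselt}

Let $C(x)$ be their counting function, and put $L(x)=\exp(\log x\log_3x/\log_2x)$. Pomerance \cite{Pomerance} proved an upper bound of the form $C(x)\le x/L(x)^{1+o(1)}$ and, refining a heuristic of Erd\H{o}s \cite{Erdos}, conjectured that equality holds.

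Let $\kappa(n)=\rad(\varphi(n))$ be the product of the distinct primes dividing $\varphi(n)$. Grau and Oller-Marc\'en \cite{Grau} introduced the still weaker condition $\kappa(n)\mid n-1$. If $K(x)$ is the number of composite $n\le x$ satisfying it, then the main theorem of McNew \cite{McNew} states that
\begin{equation}\label{mcnew}
K(x)\le x/L(x)^{1+o(1)}.
\end{equation}
Since $K(x)\ge C(x)$, this too is expected to be an equality.

The known lower bounds are much smaller. Alford, Granville and Pomerance \cite{AGP} showed that $C(x)>x^{2/7}$ for large $x$, and McNew and Wright \cite{MW} that $K(x)-C(x)\ge x^{1/2+o(1)}$. After OpenAI's work on smooth shifted primes \cite{OAIsmooth,OAIPD}, the estimate $C(x)=x^{1-o(1)}$ was obtained in \cite{KKHH} and again by Granville \cite{Granville}. The latter paper reports that making \cite{OAIPD} explicit would give the exponent $1-(2+o(1))\log_5x/\log_4x$, and derives stronger bounds from conjectures on smooth shifted primes.

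We prove that, for an absolute constant $c$ and all large $x$,
\begin{equation}\label{both}
\frac{x}{L(x)^{c(\log_3x)^3}}\le C(x)\le K(x)\le\frac{x}{L(x)^{1+\log_4x/\log_3x}},
\end{equation}
and that $K(x)-C(x)$ obeys the same lower bound. In particular
\[\log\frac{x}{K(x)}=\frac{\log x}{(\log\log x)^{1+o(1)}}.\]
We do not prove equality in \eqref{mcnew}. The remaining gap is discussed in Section \ref{sec:conj}.

Most of the work goes into a mean square estimate, Theorem \ref{variance}. Its framework is due to OpenAI \cite{OAIPD}, with precedents in \cite{HR,Pilatte}. In that framework one passes to a determinant equation, multiplies it by auxiliary factors, subtracts a major arc term, discards thin lattices, and takes a high moment in which each prime selects a random line. The saving in \cite{OAIPD} is an arbitrary fixed power of $\log X$, and ours is $\exp(c\sqrt{\log X}/\log_2X)$. To obtain it we let the auxiliary factor run over all divisors of a primorial, in the spirit of G\'al's work on GCD sums \cite{Gal}, and we randomize only one prime at each vertex. The moment can then be bounded by a short argument with functions of low degree.

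Apart from classical results, for which we refer to \cite{IK} unless another source is given, the proofs use one outside theorem. It is contained in Theorem 1.1 of the preprint \cite{OAIQRH}, which is accompanied by a Lean formalization, and it is needed only for the lower bounds.

\begin{zerofree}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{zerofree}

By Perron's formula it follows in the usual way that, uniformly for $t\ge2$, real $v$ and characters $\chi$ modulo $d$,
\begin{align}
\sum_{n\le t}\Lambda(n)\chi(n)n^{iv}&=1_{\chi=\chi_0}\frac{t^{1+iv}}{1+iv}+O\bigl(t^{8/9}\log^2(d(2+|v|))\bigr),\label{primes}\\
\sum_{n\le t}\mu(n)\chi(n)&\ll_\epsilon t^{8/9}d^\epsilon.\label{mobius}
\end{align}
Throughout, $p$ and $q$ are primes, $e(t)=e^{2\pi it}$, and $\tau,\tau_3$ are the usual divisor functions. An integer is $y$-smooth if it has no prime factor above $y$.

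\section{The Upper Bound}
We first make the $o(1)$ in \eqref{mcnew} precise. The argument is McNew's, with the exponent in Rankin's method optimized. For $C(x)$, the bound given by the expansion \eqref{expansion} is due to Pomerance \cite{Pomerance}.

\begin{theorem}\label{upper}
Define $\gamma=\gamma(x)$ by $\li(e^\gamma)=\log_2x$. Then
\[K(x)\le x\exp\left(-\frac{\log x}{\log_2x}\left(\gamma+O\left(\frac{(\log_3x)^2}{\log_2x}\right)\right)\right).\]
\end{theorem}

Inverting the logarithmic integral gives
\begin{equation}\label{expansion}
\gamma=\log_3x+\log_4x+\frac{\log_4x-1}{\log_3x}+O\left(\Bigl(\frac{\log_4x}{\log_3x}\Bigr)^2\right),
\end{equation}
so the last inequality in \eqref{both} follows.

\begin{proof}
Define $\gamma_0$ by $\li(e^{\gamma_0})=\log_2x-3\log_3x$, so that $\gamma_0=\gamma+O(\log_3x/\log_2x)$. Let $\sigma=\gamma_0/\log_2x$. Each $n$ counted by $K(x)$ is coprime to $\varphi(n)$, hence squarefree.

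If $p\mid n$, then $n/p>1$ and $n/p\equiv1\pmod{\rad(p-1)}$. So $p$ divides at most $x/(p\rad(p-1))$ of our integers. The numbers $(p-1)\rad(p-1)$ are distinct and squarefull, and the reciprocals of the squarefull numbers above $t$ have sum $O(t^{-1/2})$. Thus $O(x^{1-\sigma})$ of our integers have a prime factor above $x^{2\sigma}$.

Any other $n>x^{1-\sigma}$ has a divisor $d\in(x^{1-3\sigma},x^{1-\sigma}]$. The conditions $d\mid n$ and $\kappa(d)\mid n-1$ leave at most $1+\lfloor x/(d\kappa(d))\rfloor$ values of $n$. Hence
\begin{equation}\label{rankin}
K(x)\ll x^{1-\sigma}+x\sum_{c\le x^{3\sigma}}\frac1c\sum_{\substack{d>x^{1-3\sigma}\\ \kappa(d)=c}}\frac{\mu^2(d)}d.
\end{equation}
The inner sum is at most
\[x^{-\sigma+3\sigma^2}\prod_{\rad(p-1)\mid c}(1+p^{\sigma-1})\le x^{-\sigma+3\sigma^2}\exp\Bigl(\prod_{q\mid c}(1-q^{\sigma-1})^{-1}\Bigr).\]
As $c$ has at most $\pi(\log x)$ prime factors, the prime number theorem gives
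\[\sum_{q\mid c}q^{\sigma-1}\le\int_2^{\log x}\frac{t^{\sigma-1}}{\log t}\,dt+O(1)=\li(e^{\gamma_0})+\log\frac1\sigma+O(1)\le\log_2x-2\log_3x+O(1).\]
The first error term is bounded because $t^\sigma=\exp(o(\sqrt{\log t}))$ for $t\le\log x$. The product over $q\mid c$ is therefore $O(\log x/(\log_2x)^2)$, and the theorem follows from \eqref{rankin}.
\end{proof}

\section{The Lower Bound}
Our main result goes in the opposite direction.

\begin{theorem}\label{lower}
There is an absolute constant $c$ such that, for all large $x$,
\[\min\{C(x),\,K(x)-C(x)\}\ge x\exp\left(-c\,\frac{\log x\,(\log_3x)^4}{\log_2x}\right).\]
\end{theorem}

Following Erd\H{o}s, we multiply together primes $p$ with $p-1$ smooth. They are supplied by the next theorem, which is proved in Sections \ref{sec:smooth} and \ref{sec:variance}.

\begin{theorem}\label{smooth}
There is an absolute constant $c_1$ with the following property. If $X$ is large and $\log y\ge c_1\sqrt{\log X}(\log_2X)^2$, then $p-1$ is $y$-smooth for at least $X\exp(-\sqrt{\log X})$ primes $p\le X$.
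\end{theorem}

The bound for $C(x)$ could be deduced from Theorem \ref{smooth} and \cite[Proposition 1.4]{Granville}. We give a different deduction, which treats $K(x)-C(x)$ at the same time.

\begin{proof}[Proof of Theorem \ref{lower}]
Put
\[y=\sqrt{\log x},\qquad\log X=\frac{(\log y)^2}{16c_1^2(\log_2y)^4},\qquad\epsilon=\frac{\log y}{\log X}\asymp\frac{(\log_3x)^4}{\log_2x},\]
and let $B=x^{2\epsilon}$ and $T=B^{200}$. Theorem \ref{smooth} gives $Xy^{-o(1)}$ primes $p\in(y,X]$ with $p-1$ being $y$-smooth. From them choose disjoint sets $\mathcal Q_1,\mathcal Q_2$, each of size at least $X/y$, and one further prime $p_0$. Let $v=\lceil2\log X\rceil$ and
\[M_0=\prod_{q\le y}q^v,\qquad M_1=\prod_{q\le y}q^{v+1}.\]
Then $p-1\mid M_0$ for all the chosen primes, and $XM_1=B^{o(1)}$.

Let $Z=X^k$, where $k$ is the largest integer with $XZ^2T\le x$. Since $k\le y^2$, there are at least $(X/(yk))^k\ge Z^{1-3\epsilon}\ge ZB^{-3/4}$ products of $k$ distinct primes from $\mathcal Q_i$. So there is a set $\cN_i$ of at least $Z/B$ such products, all in one class modulo $M_0$. As $p_0\not\equiv1\pmod{2^v}$, we can choose $n_0\in\{1,p_0\}$ so that the common class $a$ modulo $M_0$ of the numbers $n_0n_1n_2$ ($n_i\in\cN_i$) has $a\not\equiv1\pmod{2^v}$.

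We complete these products with one large prime. Choose $b$ modulo $M_1$ with
\begin{equation}\label{class}
ab\equiv1\pmod{q^v},\qquad b\not\equiv1\pmod{q^{v+1}}\qquad\text{for all }q\le y.
\end{equation}
Let $\mathcal L$ be the set of primes $l\in(T/2,T]$ such that $l\equiv b\pmod{M_1}$ and $l-1$ has no prime factor in $(y,B^2]$. By \eqref{primes}, each remainder term in this sieve problem is $O(T^{9/10})$. The linear sieve with level $T^{1/20}=B^{10}$ therefore gives $|\mathcal L|\gg T/(M_1\log^2T)$. For $l\in\mathcal L$, let $m(l)$ be the part of $l-1$ composed of primes above $B^2$. Then $l-1\mid M_0m(l)$, and $m(l)$ is coprime to $M_0n_0n_1n_2$.

With a star denoting primitive characters, set
\[\beta(d)=\frac1{|\cN_1||\cN_2|}\sideset{}{^*}\sum_{\chi\bmod d}\Bigl|\sum_{n_1\in\cN_1}\chi(n_1)\sum_{n_2\in\cN_2}\chi(n_2)\Bigr|.\]
Since $T^2\le Z$, Cauchy's inequality and the large sieve give $\sum_{d\le T}\beta(d)\le2B$. Hence
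\[\sum_{l\in\mathcal L}\ \sum_{1<d\mid m(l)}\beta(d)\le\frac T{B^2}\cdot2B=o(|\mathcal L|).\]
Fix $l$ for which the inner sum is at most $1/2$. By orthogonality, at least $|\cN_1||\cN_2|/(2T)\ge x/B^{403}$ pairs $(n_1,n_2)$ satisfy $n_0n_1n_2\equiv1\pmod{m(l)}$. The corresponding integers $n=n_0n_1n_2l\le x$ are distinct, squarefree and congruent to $1$ modulo $M_0m(l)$. By Korselt's criterion they are Carmichael numbers.

Now repeat the argument, replacing the condition at $q=2$ in \eqref{class} by $b\equiv1+2^v\pmod{2^{v+1}}$. The resulting $n$ are congruent to $1$ modulo $m(l)$ and modulo every prime up to $y$, so $\kappa(n)\mid n-1$. However, $2^v$ divides $l-1$ and not $n-1$, so they are not Carmichael numbers.
\end{proof}

\section{Smooth Shifted Primes}\label{sec:smooth}
We look for primes of the form $pah+1$, where $h$ is smooth and $a$ has many very small prime factors. Let $\eta>0$ be a small absolute constant, to be fixed at the end of Section \ref{sec:variance}. For large $X$ put
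\begin{gather*}
w=\eta\log X,\qquad\Pi=\prod_{p\le w}p,\qquad r=\left\lfloor\frac{\pi(w)}{e^{20}\sqrt w}\right\rfloor,\\
E=e^r,\qquad Q=e^{\sqrt w},\qquad P=Q^{400}.
\end{gather*}
Then $r\asymp\sqrt{\log X}/\log_2X$. We use freely that
\[\log X=E^{o(1)},\qquad E=Q^{o(1)},\qquad w^r\le Q^{1/100},\qquad P=X^{o(1)}.\]

Let $\cP$ be the set of primes in $(P,2P]$, and $\cA_0$ the set of divisors of $\Pi$ with exactly $r$ prime factors. We have $|\cA_0|\ge(\pi(w)/r)^r\ge E^{20}w^{r/2}$. Choose $A_0\le w^r$ so that $\cA=\cA_0\cap(A_0/2,A_0]$ has at least $|\cA_0|/w$ elements. Then
\begin{equation}\label{degree}
D:=|\cA|^2/A_0\ge E^{39}.
\end{equation}
The following estimate saves a factor of about $E$ over the trivial bound.

\begin{theorem}\label{variance}
Let $X^{1/6}\le M\le N$ and $MN\asymp X$. Let $\alpha,\beta$ be real sequences bounded by $1$ and supported on $(M,2M]$ and $(N,2N]$ respectively, one of which agrees with $\mu$ on its interval. Then their Dirichlet convolution $f$ satisfies
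\[\sum_{h\ge1}\Bigl(\sum_{p\in\cP}\sum_{a\in\cA}f(pah+1)\Bigr)^2\ll\frac{XPD}E.\]
\end{theorem}

We postpone the proof and first deduce Theorem \ref{smooth}.

\begin{proof}[Proof of Theorem \ref{smooth}]
We may take $\log y=c_1\sqrt{\log X}(\log_2X)^2$. Let $X_0=X/(8PA_0)$, and let $\cH$ be the set of even $y$-smooth integers in $(X_0,2X_0]$. Hildebrand \cite{Hildebrand} showed that the number of $y$-smooth integers up to $t$ is asymptotic to $t\rho(\log t/\log y)$ when $\log y\ge(\log_2t)^2$, where $\rho(u)=u^{-u+o(u)}$ is Dickman's function. With $u=\log X/\log y$ and $c_1$ large, this gives
\[|\cH|\ge X_0u^{-2u}\ge X_0E^{-1/2}.\]
For $(p,a,h)\in\cP\times\cA\times\cH$, the integer $k=pah$ is even, $y$-smooth and in $(X/16,X/2]$. The number of triples is $Z=|\cP||\cA||\cH|\ge X/Q$. We claim that
\begin{equation}\label{claim}
\sum_{p,a,h}\Lambda(pah+1)\ge Z.
\end{equation}
Each $k$ arises from at most $|\cA|\log X$ triples. So \eqref{claim} gives at least $|\cP||\cH|/\log^2X-O(\sqrt X)\ge X/Q$ primes $k+1$, which proves the theorem.

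With $U=X^{1/5}$, Vaughan's identity states that for $n>U$,
\begin{equation}\label{vaughan}
\Lambda(n)=\sum_{\substack{d\mid n\\ d\le U}}\mu(d)\log\frac nd-\sum_{\substack{dl\mid n\\ d,l\le U}}\mu(d)\Lambda(l)+\sum_{\substack{dl\mid n\\ d,l>U}}\mu(d)\Lambda(l).
\end{equation}
For $n\in(X/16,X]$, the last sum is $\log X$ times a sum of $O(\log X)$ convolutions $f(n)$ as in Theorem \ref{variance}. Since $XPD=8X_0P^2|\cA|^2$, Cauchy's inequality bounds its contribution to \eqref{claim} by
\[O\bigl((|\cH|XPD/E)^{1/2}\log^2X\bigr)=O(ZE^{-1/4}\log^3X)=o(Z).\]

In the first two sums we replace $\log(k+1)$ by $\log p+\log ah$, at negligible cost. We then replace the indicator of $j\mid k+1$, where $j=d$ or $dl$, by $1_{(j,k)=1}/\varphi(j)$. For fixed $a$, passing to primitive characters bounds the error by $(\log X)^{O(1)}$ times the maximum over $j_0\le X$ of sums
\[\sum_{1<j\le X^{2/5}}\frac1{\varphi(j)}\sideset{}{^*}\sum_{\chi\bmod j}\Bigl|\sum_{p\nmid j_0}\gamma_p\chi(p)\Bigr|\Bigl|\sum_{(h,j_0)=1}\gamma'_h\chi(h)\Bigr|,\]
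where $\gamma_p$ is $1$ or $\log p$, and $\gamma'_h$ is $1$ or $\log ah$. Up to logarithms, the terms with $j\le P^{1/20}$ contribute $P^{1/20}P^{9/10}X_0$, by \eqref{primes}. By the large sieve, those with $j\asymp F>P^{1/20}$ contribute
\[F^{-1}(F+\sqrt P)(F+\sqrt{X_0})\sqrt{PX_0}\ll P^{19/20}X_0.\]
After summing over $a$, the error is at most $XP^{-1/20}(\log X)^{O(1)}=o(Z)$.

Each triple now contributes
\begin{equation}\label{mainterm}
\sum_{\substack{d\le U\\(d,k)=1}}\frac{\mu(d)}{\varphi(d)}\log\frac kd-\sum_{\substack{l\le U\\(l,k)=1}}\frac{\Lambda(l)}{\varphi(l)}\sum_{\substack{d\le U\\(d,k)=1}}\frac{\mu(d)\varphi(l)}{\varphi(dl)}.
\end{equation}
Comparing Euler products, we have
\[\sum_{(d,k)=1}\frac{\mu(d)\varphi(l)}{\varphi(dl)d^s}=\frac{G_{k,l}(s)}{\zeta(1+s)},\]
where the Dirichlet series $G_{k,l}$ converges absolutely for $\Re s\ge-1/8$, with absolute sum $X^{o(1)}$. By \eqref{mobius}, the inner sums in \eqref{mainterm} are therefore at most $U^{-1/9}X^{o(1)}$ in size, and \eqref{mainterm} equals $G_{k,1}(0)+o(1)$ uniformly. As $k$ is even,
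\[G_{k,1}(0)=\frac k{\varphi(k)}\prod_{q\nmid k}\Bigl(1-\frac1{(q-1)^2}\Bigr)>1.3,\]
and \eqref{claim} follows.
\end{proof}

\section{The Mean Square Estimate}\label{sec:variance}
We will view the sum in Theorem \ref{variance} as a bilinear form on a graph of degree about $D$. Locally this graph is a random induced subgraph of a much denser one, to which the circle method applies. The following lemma controls the passage to the subgraph. Norms of matrices are operator norms.

\begin{lemma}\label{random}
Let $\mathbf l_p$, for $p\in\cP$, be independent random variables, each uniform on a finite set of at least $P$ elements. Give each element $x$ of a finite set $\mathcal X$ a colour $c(x)=(p,l)$, where $l$ is a possible value of $\mathbf l_p$, and call $x$ present if $\mathbf l_p=l$. Let $H_1,H_2$ be real symmetric matrices indexed by $\mathcal X$, with $H_i(x,x')=0$ when $c(x)$ and $c(x')$ involve the same prime. Suppose that for all $x$ and all colours $c$,
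\[\sum_{x'}|H_i(x,x')|\le PD_i,\qquad\sum_{c(x')=c}|H_i(x,x')|\le\mu_i.\]
Let $H^*$ be the restriction of $H=H_1-H_2$ to the present elements. Then for even $\ell\ge2$,
\[\EE\tr(H^*)^\ell\le|\mathcal X|\varrho^\ell,\qquad\text{where}\quad\varrho=\frac{\|H\|}P+\sum_{i=1}^2\bigl(2\sqrt{2\ell\mu_iD_i}+2\ell\mu_i\bigr).\]
\end{lemma}

\begin{proof}
Say that a real function of the $\mathbf l_p$ has degree at most $j$ if it is a sum of functions of at most $j$ variables each. For a colour $c=(p,l)$, let $\omega_c\le1/P$ be the probability that $\mathbf l_p=l$, and put $\delta_c\phi=\phi|_{\mathbf l_p=l}-\phi$. Let $\EE_p$ denote the average over $\mathbf l_p$. If $\phi$ has degree at most $\ell$, then expanding it in a product orthonormal basis gives the standard bound for its total influence,
\begin{equation}\label{influence}
\sum_c\omega_c\,\EE(\delta_c\phi)^2=2\sum_p\EE(\phi-\EE_p\phi)^2\le2\ell\,\EE\phi^2.
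\end{equation}

Let $\mathcal V_j$ be the space of random vectors $\Phi(x)=1_{x\text{ present}}\,\phi_x$, where $\phi_x$ has degree at most $j$ and does not depend on the variable named in $c(x)$. Use the inner product $\EE\sum_x\Phi(x)\Psi(x)$. Writing $\omega_x=\omega_{c(x)}$, we have $\|\Phi\|^2=\sum_x\omega_x\EE\phi_x^2$. For $\Phi,\Psi\in\mathcal V_\ell$,
\[\langle\Phi,H^*\Psi\rangle=\sum_{x,x'}H(x,x')\omega_x\omega_{x'}\,\EE\bigl[(\phi_x+\delta_{c(x')}\phi_x)(\psi_{x'}+\delta_{c(x)}\psi_{x'})\bigr].\]
The products $\phi_x\psi_{x'}$ contribute at most $P^{-1}\|H\|\|\Phi\|\|\Psi\|$ in absolute value. For the other three products we use $|H|\le|H_1|+|H_2|$, Cauchy's inequality, and the bounds
\begin{align*}
\sum_{x,x'}|H_i(x,x')|\omega_x\omega_{x'}\,\EE\phi_x^2&\le D_i\|\Phi\|^2,\\
\sum_{x,x'}|H_i(x,x')|\omega_x\omega_{x'}\,\EE(\delta_{c(x')}\phi_x)^2&\le2\ell\mu_i\|\Phi\|^2,
\end{align*}
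the second of which comes from \eqref{influence}. This gives $|\langle\Phi,H^*\Psi\rangle|\le\varrho\|\Phi\|\|\Psi\|$.

Since $H^*$ maps $\mathcal V_j$ into $\mathcal V_{j+1}$, we deduce that $\|H^*\Psi\|\le\varrho\|\Psi\|$ on $\mathcal V_{\ell-1}$. Let $\Psi_x\in\mathcal V_0$ have entry $1_{x\text{ present}}$ at $x$ and $0$ elsewhere. Then $\EE\tr(H^*)^\ell=\sum_x\langle\Psi_x,(H^*)^\ell\Psi_x\rangle\le|\mathcal X|\varrho^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
\emph{Step 1: a determinant equation.} Expand the square. We have $|f|\le\tau$, and Shiu's theorem \cite{Shiu} shows that $\tau(n)^2$ has average $O(\log^3X)$ over the $n\ll X$ with $n\equiv1\pmod{pa}$. Hence, for $p,q\in\cP$ and $a,b\in\cA$,
\[\sum_h|f(pah+1)f(qbh+1)|\ll\frac{X\log^3X}{PA_0}.\]
So we may discard the terms with $p=q$. If $(a,b)>E^5$, then $a$ and $b$ share at least $j=\lceil5r/\log w\rceil$ primes. Since $r^2\le\pi(w)$ and $\log j!\sim5r/2$, the number of such pairs is at most
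\[|\cA_0|^2\binom rj\Bigl(\frac r{\pi(w)}\Bigr)^j\le\frac{|\cA_0|^2}{j!}\le\frac{|\cA|^2}{E^2},\]
and we may discard these too.

Fix a value $d_0\le E^5$ of the greatest common divisor, and write the pair as $(d_0a,d_0b)$. Now $(a,b)$ runs over a symmetric set $\cE$ of pairs of coprime divisors of $\Pi$. All these divisors have the same number $r'\le r$ of prime factors and lie in $(A/2,A]$, where $A=A_0/d_0\le Q^{1/100}$. Note that
\begin{equation}\label{Esize}
|\cE|\le A^2,\qquad|\cE|/A\le DE^5.
\end{equation}
For $p\ne q$, the equations $mn'=pd_0ah+1$ and $m'n=qd_0bh+1$ hold for some $h$ exactly when $mn'\equiv1\pmod{d_0}$ and the integer
\[t=qbmn'-pam'n\]
equals $qb-pa$. We detect the congruence by averaging over the characters $\chi$ modulo $d_0$. For a function $k$ on $\Z$, define
\[S(k)=\sum_{(a,b)\in\cE}\ \sum_{p,q\in\cP}\ \sum_{\substack{m,n,m',n'\\(t,pq)=1}}\chi(mn')\alpha_m\beta_n\alpha_{m'}\beta_{n'}\,k(t-qb+pa).\]
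Let $k_1$ be the indicator function of $0$. When $t=qb-pa$, the condition $(t,pq)=1$ just says that $p\ne q$. By \eqref{degree}, it is therefore enough to prove
\begin{equation}\label{goal}
S(k_1)\ll XPE^6\sqrt D.
\end{equation}

\smallskip
\emph{Step 2: the major arcs.} Fix a smooth even function $\psi\ge0$, supported in $[-1,1]$ and with integral $1$. Put $J=P/Q^2$ and
\[k_2(j)=\frac1J\psi\Bigl(\frac jJ\Bigr)\sum_{d\le Q}\ \sum_{\substack{c\bmod d\\(c,d)=1}}e(cj/d).\]
This function is real and even, and $k_2\ll Q^4/P$. By Poisson summation, $\widehat k_2(\theta)=\sum_jk_2(j)e(-j\theta)$ is the sum of $\widehat\psi(J(\theta-c/d))$ over all reduced fractions with $d\le Q$. These are spaced at least $Q^{-2}$ apart, so $\widehat k_2\ll1$ and
\begin{equation}\label{kernel}
\widehat k_2(\theta)=1+O(1/Q)\quad\text{if }|\theta-c/d|\le Q/P\text{ for some }c/d\text{ with }d\le Q.
\end{equation}
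All nonzero terms of $S(k_1)$ and $S(k_2)$ have $|t|\le3PA$. We show that
\begin{equation}\label{major}
S(k_2)\ll XP.
\end{equation}

For fixed $(a,b)$, write $\nu=qmn'$ and $\nu'=pm'n$. If $|t|=|b\nu-a\nu'|\le4PA$, then each of $\nu,\nu'$ leaves $O(P)$ choices for the other. So the number of such tuples $(p,q,m,n,m',n')$ is
\begin{equation}\label{tuples}
\ll P\sum_{\nu\ll PX}\tau_3(\nu)^2\ll P^2X\log^8X.
\end{equation}
If $(t,pq)>1$, then $\nu$ and $\nu'$ share a prime of $\cP$, and the $O(P)$ choices become $O(\log X)$. We may thus drop the condition $(t,pq)=1$ from $S(k_2)$, at a cost of $O(A^2Q^4X\log^9X)$.

Fix also $c/d$. Split the range of each of the six variables into intervals of relative length $Q^{-7}$ and into classes modulo $dd_0$. This makes at most $Q^{49}$ cells, on each of which the multiplicative and additive characters are constant. In a cell containing a nonzero term, let $\nu_0$ and $t_0$ be the values of $b\nu$ and $qb-pa$ at that term. Throughout the cell,
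\[\nu_0\log\frac{b\nu}{a\nu'}=t\bigl(1+O(Q^{-7})\bigr),\qquad qb-pa=t_0+O(PAQ^{-7}).\]
Replace $t-qb+pa$ by $\nu_0\log(b\nu/a\nu')-t_0$ in the argument of $\psi$. This changes $\psi$ by $O(AQ^{-5})$, and only when $|t|\le4PA$. By \eqref{tuples}, the total error is $O(A^3Q^{-1}XP\log^8X)$.

Put $T=\nu_0/J\asymp AQ^2X$. By Fourier inversion, the cell now contributes
\[\ll\frac1{JT}\int_{\mathbb R}(1+|v|/T)^{-10}|G_1(v)G_2(v)|\,dv.\]
Here each $G_i$ is a product of sums $\sum p^{iv}$, $\sum\alpha_mm^{iv}$ and $\sum\beta_nn^{iv}$, each restricted to an interval and a residue class. For $|v|\le P$, the M\"obius sum saves $X^{1/100}$ over the length of its dyadic range, by \eqref{mobius} and partial summation. For $P<|v|\le X^2$, the prime sums are $O(P^{9/10})$ by \eqref{primes}. The product of the other two sums has mean square $O(X\log^3X)$ on each interval of length $T$, by the mean value theorem for Dirichlet polynomials. The range $|v|>X^2$ is negligible. A cell thus contributes $O(J^{-1}P^{9/5}X\log^3X)$. Summing over the cells, over $c/d$ and over $(a,b)$ gives $O(Q^{54}P^{4/5}X)$, which proves \eqref{major}.

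\smallskip
\emph{Step 3: lifting and localizing.} It remains to bound $S(k)$ for $k=k_1-k_2$. For each $(a,b)\in\cE$ there are exactly $4^{-r'}\tau(\Pi)$ divisors $R$ of $\Pi$ such that $R'=Ra/b$ is also a divisor of $\Pi$. We call such $R,R'$ adjacent; they determine $(a,b)$. Repeat each term of $S(k)$ once for every such $R$, and sort the result into $O(\log X)$ sums $S_Y$ according to the range $Y/2<RP\le Y$. Here $P\le Y\le e^{O(w)}$. Since $4^{r'}\le E^{3/2}$, the estimate \eqref{goal} will follow from
\begin{equation}\label{goalY}
S_Y\ll\tau(\Pi)XP\Delta\log X,\qquad\text{where }\Delta=E^4\sqrt D.
\end{equation}

To a nonzero term of $S_Y$ attach the vectors $V=(Rqm,n)$ and $V'=(R'pm',n')$. Their first coordinates are of order $YM$ and at most $8YM$. Also $\det(V,V')=tR/b$, so $0<|\det(V,V')|\le6Y$. Let $\mathcal B(V)$ be the set of primitive $W\in\Z^2$ with
\[c_0YM\le W_1\le16YM,\qquad|\det(W,V)|\le16Y.\]
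We claim that $|\mathcal B(V)|\gg Y$ if $c_0>0$ is a small absolute constant. The parallelogram $|W_1|\le8YM$, $|\det(W,V)|\le8Y$ has area $\asymp Y$ and contains $V$ and $V'$. So its successive minima satisfy $\lambda_1,\lambda_2\le1$ and $\lambda_1\lambda_2\asymp1/Y$. Combinations of a basis attaining them, with coprime coefficients in $[1,1/\lambda_1]\times[1,1/\lambda_2]$, give $\gg Y$ primitive vectors in the doubled parallelogram. A symmetric convex set contains $O(1+\text{area})$ primitive vectors, so only $O(1+c_0Y)$ of these have $|W_1|<c_0YM$. Changing signs where necessary proves the claim.

Insert the factor $1=|\mathcal B(V)|^{-1}\sum_{W\in\mathcal B(V)}1$ and sum over $W$ last. Let $g\in\mathrm{SL}_2(\Z)$ be the matrix with first column $W$ whose first row $u=(u_1,u_2)$ has $0\le u_2<u_1$. We have $W_2\ll N$, so
\begin{equation}\label{slope}
|W_2|\le\sigma u_1\quad\text{for a fixed }\sigma\asymp N/(YM).
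\end{equation}
Write $V=gz$ and $V'=gz'$. Then $u\cdot z=V_1$ and $z_2=\det(W,V)\ll Y$. Likewise $u\cdot z'=V_1'$ and $z_2'\ll Y$, because
\[V_1\det(W,V')=W_1\det(V,V')+V_1'\det(W,V).\]
For real $\xi$ define a norm, whose unit ball has area $4Y$, by
\[\|z\|=\max(|z_1+\xi z_2|,\ |z_2|/Y).\]
Whenever $|\xi-u_2/u_1|\le1/Y$, we have $\|z\|,\|z'\|\le C_0$ for an absolute constant $C_0$.

We now define a weighted graph which depends only on $\xi$ and on $u$ modulo $\Pi$. For $R\mid\Pi$, let $\Gamma_R=\{z\in\Z^2:R\mid u\cdot z\}$, a lattice of index $R$. A \emph{vertex} is a triple $x=(z,R,q)$ with
\[R\mid\Pi,\quad Y/4<RP\le2Y,\quad q\in\cP,\quad z\in\Gamma_R,\quad\|z\|\le C_0,\quad z\not\equiv0\pmod q.\]
Its colour is $q$ together with the line spanned by $z$ modulo $q$. It is \emph{present} if $q\mid u\cdot z$. Let $x'=(z',R',p)$ be a second vertex, with $R'=Ra/b$ adjacent to $R$. Both $z$ and $z'$ lie in $\Gamma_{R/b}$, so $t=b\det(z,z')/R$ is an integer. Put
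\[H_i(x,x')=k_i(t-qb+pa)\qquad\text{if }p\ne q\text{ and }(t,pq)=1,\]
and let all other entries be zero. The matrices $H_1$, $H_2$ and $H=H_1-H_2$ are real and symmetric.

For any $\xi$ within $1/Y$ of $u_2/u_1$, the part of $S_Y$ belonging to $W$ has the form
\begin{equation}\label{piece}
\frac1Y\sum_{x,x'}F(x)F'(x')H(x,x').
\end{equation}
Here $F=\chi(m)\alpha_m\beta_nY/|\mathcal B(V)|$ at the triples $(V,R,q)$ occurring in $S_Y$ with $W\in\mathcal B(V)$, and $F'=\chi(n')\alpha_{m'}\beta_{n'}$. In particular $F,F'\ll1$, and both are supported on present vertices with $0<u\cdot z\le8YM$.

\smallskip
\emph{Step 4: the good vertices.} Let $\lambda_R$ be the least norm of a nonzero vector of $\Gamma_R$. Call $R$, and each vertex $(z,R,q)$, \emph{good} if $\lambda_R\ge P^{-2/3}$. We use the standard fact that if a sublattice of $\Z^2$ has index $I$ and least norm $\lambda$, then each of its cosets has
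\begin{equation}\label{lattice}
O(Y/I+1/\lambda+1)
\end{equation}
points of norm at most $C_0$. In particular a good $R$ carries $O(P)$ vectors $z$.

\begin{lemma}\label{good}
Restricted to the good vertices, the matrices $H_1,H_2$ satisfy $\|H_1-H_2\|\le P$ and the hypotheses of Lemma \ref{random} with
\[D_1\ll DE^5,\qquad\mu_1=1,\qquad D_2=Q^5,\qquad\mu_2=Q^{-5}.\]
\end{lemma}

\begin{proof}
Fix $x=(z,R,q)$. For each $(a,b)$ there are $O(P^2)$ good vertices $(z',R',p)$, and by \eqref{lattice} only $O(P^{2/3})$ of them have a given colour. As $k_2\ll Q^4/P$, this gives $D_2$ and $\mu_2$.

If $H_1(x,x')\ne0$, then $t\equiv qb\pmod a$, and $t$ determines $p$. Since $qb$ is a unit modulo $a$, the $z'\in\Gamma_{R'}$ satisfying this linear congruence, if there are any, form a coset of a sublattice of index $a$ in $\Gamma_{R'}$. By \eqref{lattice} there are $O(P/A)$ choices for $z'$. Now \eqref{Esize} gives $D_1$.

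Suppose that $H_1$ joins $x$ to vertices $(z',R',p)$ and $(z'',R'',p)$ of the same colour, through the pairs $(a',b')$ and $(a'',b'')$. Then
\[\det(z,z')=Rq-R'p,\qquad\det(z,z'')=Rq-R''p.\]
Modulo $p$ these are equal and nonzero, and $z',z''$ are proportional. So $z'\equiv z''\pmod p$. The vector $b'b''(z'-z'')/p$ then lies in $\Gamma_R$ and has norm $O(A^2/P)$, so it is zero. Thus $z'=z''$ and $R'=R''$, which gives $\mu_1=1$.

To bound $\|H\|$, we first remove the conditions $p\ne q$ and $(t,pq)=1$ from its definition. Given $x$ and $(a,b)$, they fail for $O(PA)$ pairs $(p,t)$ with $|t|\le3PA$, and $k_1(t-qb+pa)$ is nonzero for only one of these. Each $t$ confines $z'$ to a line, which leaves $O(P^{2/3})$ choices. So the matrix changes by a symmetric matrix with absolute row sums $O(A^3Q^4P^{2/3})=o(P)$.

The block belonging to adjacent $R,R'$ now has entries
\[\int_0^1\bigl(1-\widehat k_2(\theta)\bigr)e(\theta t)e(-\theta qb)e(\theta pa)\,d\theta.\]
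By Cauchy's inequality, and Parseval's identity in $p$ and in $q$, its norm is at most
\begin{equation}\label{block}
\sup_\theta|1-\widehat k_2(\theta)|\cdot\bigl\|(e(\theta t))_{z,z'}\bigr\|.
\end{equation}
As $b\Gamma_{R/b}\subset\Gamma_R$, the least norm in $\Gamma_{R/b}$ is at least $P^{-2/3}/A$. In a reduced basis of $\Gamma_{R/b}$, the vectors $z,z'$ therefore have coordinates $|y_i|,|y_i'|\le T_i$, where
\[T_1T_2\asymp PA,\qquad1\le T_2\le T_1\ll AP^{2/3},\]
and $t=\pm(y_1y_2'-y_2y_1')$. The matrix in \eqref{block} is a submatrix of the tensor product of $(e(\pm\theta yy'))_{|y|\le T_1,|y'|\le T_2}$ with its adjoint. Choose a reduced fraction $c/d$ with $d\le P/Q$ and $|\theta-c/d|\le Q/(dP)$. Vinogradov's lemma bounds the norm of the tensor product by
\[\ll\sum_{|y|\le2T_2}\min\Bigl(T_1,\frac1{\operatorname{dist}(\theta y,\Z)}\Bigr)\ll\Bigl(\frac{PA}d+AP^{2/3}+d\Bigr)\log P.\]
Using \eqref{kernel} when $d\le Q$, we find that \eqref{block} is $O(PAQ^{-1}\log P)$. Each $R$ is adjacent to at most $A^2$ others, so $\|H\|=o(P)$.
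\end{proof}

\emph{Step 5: a random model.} Let $H^*$ be the restriction of $H$ to the vertices that are good and present. Let $\Sigma$ be the sum of $|H(x,x')|$ over the pairs of present vertices that are not both good. Let $\ell$ be the least even integer with $E^\ell\ge\tau(\Pi)P^3$. Then $\ell\ll\sqrt w$, so $P^\ell=e^{O(w)}$.

An integer in $(0,8YM]$ has $O(\log X)$ prime factors. So the supports of $F$ and $F'$ contain $O(\tau(\Pi)P\log X)$ good vertices. Since $\|H^*\|\le\Delta(1+\Delta^{-\ell}\tr(H^*)^\ell)$, the sum \eqref{piece} is $O(\Theta(u,\xi)/Y)$, where
\[\Theta(u,\xi)=\tau(\Pi)P\Delta(\log X)\bigl(1+\Delta^{-\ell}\tr(H^*)^\ell\bigr)+\Sigma\ge0.\]
This depends only on $\xi$ and on $u$ modulo $\Pi\prod_{p\in\cP}p$. For the moment, take $u$ uniformly at random among the primitive vectors to that modulus, and independently take $\xi$ uniform in $[-1,2]$. We claim that
\begin{equation}\label{model}
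\EE\,\Theta\ll\tau(\Pi)P\Delta\log X.
\end{equation}

Given $\xi$ and $u$ modulo $\Pi$, the lines $\mathbf l_p=\{z\bmod p:u\cdot z\equiv0\}$ are independent, and each is uniform among $p+1$ possibilities. There are $O(\tau(\Pi)P^2)$ good vertices, and Lemma \ref{good} gives $\varrho\le E^3\sqrt D=\Delta/E$ in Lemma \ref{random}. Hence $\EE\tr(H^*)^\ell\le\Delta^\ell$.

To bound $\Sigma$, let $n_R\ll P+1/\lambda_R$ be the number of $z\in\Gamma_R$ with $\|z\|\le C_0$. For fixed $z,z',R,R'$ we have $\sum_{p,q}|k(t-qb+pa)|\ll PQ^2$. Two vertices with $p\ne q$ are both present with probability at most $P^{-2}$. So
\begin{equation}\label{bad}
\EE\,\Sigma\ll\frac{Q^2}P\sum_{R,R'\text{ adjacent}}\EE[n_Rn_{R'}1_{R\text{ not good}}].
\end{equation}
Let $0<\epsilon<1/2$. A nonzero vector of norm at most $\epsilon$ is $dz^0$, with $d\le Y$ and $z^0$ primitive. Averaged over $\xi$, the number of nonzero $z^0$ with $\|z^0\|\le\epsilon/d$ is $O(Y\epsilon^2/d^2)$. For primitive $z^0$, the probability that $R\mid du\cdot z^0$ is at most $d/R$. Summing over $d$ gives
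\[\mathbb P(\lambda_R\le\epsilon)\ll\epsilon^2P\log X.\]
As $\lambda_R\ge1/Y$, it follows that $\EE\lambda_R^{-2}\ll P\log^2X$. Therefore $\EE n_R^2\ll P^2$ and $\EE[n_R^21_{R\text{ not good}}]\ll P^{5/3}\log X$. Cauchy's inequality in \eqref{bad} now gives $\EE\,\Sigma\ll\tau(\Pi)A^2Q^2P^{5/6}\log X$, which completes the proof of \eqref{model}.

\smallskip
\emph{Step 6: return to the integers.} Average the bound for \eqref{piece} over $\xi$ and sum over $W$. Since $\Theta\ge0$, we get
\begin{equation}\label{final}
S_Y\ll\int_{-1}^2\sum_g\Theta(u,\xi)\,d\xi,
\end{equation}
where $g$ runs over all matrices in $\mathrm{SL}_2(\Z)$ which satisfy \eqref{slope} and have first row in the triangle
\[\mathcal C_\xi=\{u:0<u_1\le16YM,\ |u_2-\xi u_1|\le u_1/Y\},\]
of area $256YM^2$. For squarefree $\mathfrak q$, the number of these $g$ with $u$ in a given primitive class modulo $\mathfrak q$ is
\begin{equation}\label{equi}
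\frac{512\,\sigma YM^2}{\zeta(2)\prod_{p\mid\mathfrak q}(p^2-1)}+O\bigl((1+\sigma)(YM)^{5/3}\bigr).
\end{equation}

Indeed, for primitive $u$, the matrices $g$ correspond to the integers $W_2\equiv-\overline{u_2}\pmod{u_1}$ with $|W_2|\le\sigma u_1$. Their number is a step function of $\overline{u_2}/u_1$ modulo $1$, with mean $2\sigma$ and variation $O(1)$. By Weil's bound and completion,
\[\sum_{\substack{u_2\in I\\(u_2,u_1)=1}}e\Bigl(\theta u_2+\frac{j\overline{u_2}}{u_1}\Bigr)\ll_\epsilon(j,u_1)^{1/2}u_1^{1/2+\epsilon}\]
for any real $\theta$ and any interval $I$ of length at most $u_1$. We use $\theta$ to detect the class of $u_2$ modulo $\mathfrak q$. The Erd\H{o}s--Tur\'an inequality then lets us replace the step function by $2\sigma$, with an error $O(u_1^{2/3})$ for each $u_1$. Finally, M\"obius inversion counts the primitive $u\in\mathcal C_\xi$ in the given class with an error $O(YM\log(YM))$. This proves \eqref{equi}.

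Expand the trace and $\Sigma$ according to the primes of $\cP$ involved. For fixed $\xi$, this writes $\Theta$ as a sum of $e^{O(w)}$ functions of $u$. Each is bounded by $e^{O(w)}$, and each is periodic to a modulus $\mathfrak q=e^{O(w)}$ which is the product of $\Pi$ and at most $\ell$ distinct primes of $\cP$. Apply \eqref{equi} to each of them. Since $\sigma YM^2\asymp X$ and $1+\sigma\ll N/M$, the bound \eqref{final} becomes
\[S_Y\ll X\,\EE\,\Theta+e^{O(w)}XM^{-1/3}.\]
The constant in $O(w)$ does not depend on $\eta$, and $M\ge X^{1/6}$. We fix $\eta$ so small that the last term is at most $X$. Then \eqref{model} gives \eqref{goalY}, and the theorem is proved.
\end{proof}

\section{Conjectures}\label{sec:conj}
Theorems \ref{upper} and \ref{lower} determine $\log(x/K(x))$ to within a factor $O((\log_3x)^3)$. The heuristics cited in the introduction predict that the upper bound is the accurate one.

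\begin{conjecture}[\cite{Pomerance,McNew}]
As $x\to\infty$, $K(x)=x/L(x)^{1+o(1)}$.
\end{conjecture}

By \cite[Theorem 1.3]{Granville}, this would follow from the expected lower bound for the number of primes $p\le X$ with $p-1$ being $y$-smooth, when $\log y$ is an arbitrarily small multiple of $\sqrt{\log X\log_2X}$. To reach that range by the argument of Section \ref{sec:smooth}, one would need $\log E$ to be an arbitrarily large multiple of $\sqrt{\log X\log_2X}$. We have only $\log E\asymp\sqrt{\log X}/\log_2X$, because Step 6 requires $\Pi P^\ell$ to be a small power of $X$.

Our bounds for $C(x)$ and for $K(x)-C(x)$ are the same, so they also leave open McNew's conjecture that $K(x)/C(x)\to\infty$.

\end{document}
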